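\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{Strebel's theorem for super Riemann surfaces}
\author{Claude}
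\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Strebel's theorem for super Riemann surfaces with Neveu-Schwarz and Ramond punctures. Such a surface carries a unique Strebel superdifferential with prescribed perimeters and a prescribed real odd parameter at each Ramond puncture. No genericity is assumed. It follows that decorated super Riemann surfaces are classified, without redundancy, by super ribbon graphs. A trivalent graph gives a chart with one real even coordinate per edge and one real odd coordinate per vertex. We also prove a theorem of Hubbard-Masur type for superdifferentials with simple zeros on closed surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The integer $4g-4+2n$ is the number of vertices of a trivalent ribbon graph of genus $g$ with $n$ faces. It is also the real odd dimension of the moduli space of super Riemann surfaces of genus $g$ with $n$ Neveu-Schwarz punctures.

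The corresponding count for edges is explained by a theorem of Strebel \cite{Str84}. A Riemann surface with $n$ marked points and $n$ prescribed perimeters carries a unique quadratic differential which presents it as $n$ half-infinite flat cylinders glued along a metric ribbon graph. This gives the decomposition
\[
\mathcal{M}_{g,n}\times\RR_{>0}^n=\bigsqcup_\Gamma\ \RR_{>0}^{E(\Gamma)}/\Aut\Gamma ,
\]
on which rest Harer's computation of the virtual cohomological dimension of the mapping class group \cite{Har86} and Kontsevich's proof of Witten's conjecture \cite{Kon92}.

In the super setting, the hyperbolic approach to ribbon graphs is available. Penner and Zeitlin \cite{PZ19} gave coordinates on a decorated space of $OSp(1|2)$ representations, with an even coordinate for each edge and an odd coordinate for each vertex. Ip, Penner, and Zeitlin \cite{IPZ19} showed that these include an extra odd parameter at each Ramond puncture. On the flat side, the closest work is that of Schwarz and Zeitlin \cite{SZ23}. They start from the ordinary Strebel differential of the underlying Riemann surface and deform the charts of Mulase and Penkava \cite{MP98} by complex odd parameters at the vertices. This produces about twice as many odd parameters as there are moduli, so the parameters must be taken modulo equivalences given by sections of a line bundle. To our knowledge, no existence and uniqueness theorem has been available for a differential on the super Riemann surface itself.

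In this paper we prove such a theorem. The role of a quadratic differential is played by
\[
\Phi=\big(\beta(z)+\theta\,q(z)\big)\,[dz|d\theta]^{3},
\]
with $\beta$ odd and $q$ even. When the underlying quadratic differential $q_0$ is a Strebel differential, $\Phi$ assigns an even length to each edge of the graph of $q_0$. At a trivalent vertex $v$ it has the normal form $\beta_v+\theta z$, where $\beta_v$ is an odd constant. For a trivalent graph, we call $\Phi$ a Strebel superdifferential if all edge lengths and all $\beta_v$ are real. There is a similar local condition at vertices of higher valence. We show that every super Riemann surface with at least one puncture has exactly one Strebel superdifferential, once we fix the perimeters and a real odd parameter at each Ramond puncture. This holds for all stable topological types, spin structures, and graphs. The resulting top-dimensional cells are
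\[
\RR_{>0}^{\,6g-6+3n\,|\,4g-4+2n}\big/\Aut\Gamma .
\]

The main point is that the reality condition at the vertices is nondegenerate on every surface. In the trivalent Neveu-Schwarz case the reason is short. If $b$ is a $3/2$-differential with at most simple poles at the punctures, then $b^2/q_0$ is a one-form with poles only at the vertices, and
\[
0=\sum_v\Res_v\frac{b^2}{q_0}=\sum_v b(v)^2 .
\]
So if all values $b(v)$ are real, they all vanish, and this forces $b=0$.

Placing odd moduli at the singular points of a flat surface is familiar from light-cone superstring diagrams \cite{Ber88,ADP90}. Pairing a residue form with a real structure to obtain a positive form is familiar from $tt^*$ geometry \cite{CV91}. Our treatment of the even directions adapts the local deformations of zeros and the harmonic form argument of Hubbard and Masur \cite{HM79}.

In Section~\ref{prelim} we fix conventions. In Section~\ref{diffs} we find the local forms of a quadratic superdifferential. In Section~\ref{graph} we define its edge lengths and show in Proposition~\ref{reconstruction} that these, together with the vertex parameters, determine the surface. Section~\ref{main section} contains the main results: existence and uniqueness in Theorem~\ref{main}, the classification by graphs in Theorem~\ref{classification} and Corollary~\ref{cells}, and the case of closed surfaces in Theorem~\ref{HM}. Appendix~\ref{classical} states the classical facts that we use, and two technical proofs are given in the remaining appendices.

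\section{Preliminaries on punctured super Riemann surfaces}\label{prelim}

General references for super Riemann surfaces and their punctures are \cite{Wit19,BH19,FKP20}. Since horizontal trajectories are a real notion, we work over bases with a real structure.

\subsection{Test algebras}

A \emph{test algebra} is a finite-dimensional local supercommutative $\RR$-algebra $\Lambda=\Lambda_\ev\oplus\Lambda_\od$ with residue field $\RR$, for example a real Grassmann algebra. Put $A=\Lambda\otimes_\RR\CC$, and let $\mm$ be the maximal ideal of $A$. Complex conjugation acts on the second factor, and the elements of $\Lambda\subset A$ are called \emph{real}. The reduction of an object modulo $\mm$ is its \emph{body}.

If $\Lambda\neq\RR$, there is a nonzero homogeneous $\eps\in\Lambda\cap\mm$ with $\eps\mm=0$. We call such an element \emph{small}. By \emph{induction on $\Lambda$} we mean induction on the dimension, passing from $\Lambda/(\eps)$ to $\Lambda$.

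\subsection{Superconformal coordinates}

\begin{defn}
A \emph{punctured super Riemann surface} over $A$ is a proper smooth family $X\to\Spec A$ of connected complex supermanifolds of dimension $1|1$, with a rank $0|1$ relative distribution $\mathcal{D}$ and $n$ disjoint labeled punctures. It is required to have local \emph{superconformal coordinates} $z|\theta$ of the following kinds.
\begin{itemize}
\item Away from the Ramond punctures, $\mathcal{D}$ is generated by $D=\partial_\theta+\theta\partial_z$. A Neveu-Schwarz (NS) puncture is a section $z=\theta=0$ of such a chart.
\item At a Ramond puncture, $\mathcal{D}$ is generated by $D=\partial_\theta+\theta z\partial_z$. The puncture is the divisor $z=0$.
\end{itemize}
We write $g$ for the genus and $n=n_{NS}+n_R$, and always assume $2g-2+n>0$.
\end{defn}

Put $y=z$ in a chart of the first kind and $y=\log z$ in a chart of the second kind. A prime denotes $d/dy$. Changes of superconformal coordinates have the form
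\begin{equation}\label{change}
\tilde y=f+\theta\kappa\psi,\qquad \tilde\theta=\psi+\theta\kappa,\qquad \kappa^2=f'+\psi\psi',
\end{equation}
where $f,\kappa$ are even functions of $z$, $\psi$ is an odd function of $z$, and $\kappa$ is invertible. At an NS puncture, $f(0)=\psi(0)=0$. At a Ramond puncture, $f-\log z$ and $\psi$ are holomorphic. There are no other constraints on $f$ and $\psi$, so superconformal coordinates modulo a small element lift locally to superconformal coordinates over $A$.

The body $X_0$ is the same as a compact Riemann surface $C$ with marked points, together with a line bundle $S$ and an isomorphism $S^2\cong K(R)$. Here $K$ is the canonical bundle, $N$ and $R$ are the divisors of NS and Ramond points, and $P=N+R=p_1+\dots+p_n$. The transition functions of $S$ are the bodies of the functions $\kappa$. The pair $(R,S)$ is equivalent to a spin structure on $C\setminus P$.

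\subsection{Decorations}

At a Ramond puncture, \eqref{change} gives $\kappa(0)=\pm1$. So the coordinate $\theta$ on the divisor $z=0$ is well defined up to $\theta\mapsto\pm\theta+\psi(0)$, and the following definition does not depend on coordinates.

\begin{defn}
A \emph{Ramond line} is a set of $A$-points of a Ramond divisor of the form $\{\theta\in\tau+i\Lambda_\od\}$, with $\tau\in A_\od$. A \emph{decoration} of $X$ consists of an element $L_i\in\Lambda_\ev$ with positive body for each puncture, and a Ramond line for each Ramond puncture.
\end{defn}

A Ramond line amounts to one real odd parameter, namely $\Re\tau$.

\section{Quadratic superdifferentials}\label{diffs}

Quadratic superdifferentials appear in \cite{Wit19} as cotangent vectors to supermoduli space. Here we study the flat geometry that they define. The classical local forms are recalled in Appendix~\ref{classical}.

\subsection{Definition}

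\begin{defn}
A \emph{quadratic superdifferential} $\Phi$ on $X$ is given in each superconformal chart by an odd function $\phi=\beta(z)+\theta q(z)$, subject to the transformation rule
\begin{equation}\label{rule}
\phi=(D\tilde\theta)^3\,\tilde\phi(\tilde z|\tilde\theta).
\end{equation}
The functions $\beta$ and $q$ are holomorphic, except that at an NS puncture $\beta$ may have a simple pole and $q$ a double pole.
\end{defn}

The body of $\beta$ is zero. The bodies of the functions $q$ form a section $q_0$ of $S^4(2N)=K^2(2P)$, which we call the body of $\Phi$. We only consider $\Phi$ for which $q_0\neq0$ and the coefficient of $(dz/z)^2$ in $q_0$ is a negative real number at every puncture. Then $q_0$ has $4g-4+2n$ zeros, counted with multiplicity.

\begin{lem}\label{lifting}
Let $\eps$ be small. Every quadratic superdifferential on $X$ modulo $\eps$ lifts to $X$. If $\Phi$ is one lift, then the lifts are
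\begin{align*}
&\Phi+\eps b,&& b\in H^0(C,S^3(N)),&&\text{if $\eps$ is odd},\\
&\Phi+\eps\theta s,&& s\in H^0(C,K^2(2P)),&&\text{if $\eps$ is even}.
\end{align*}
These two spaces have real dimensions $4g-4+2n+n_R$ and $6g-6+4n$ respectively.
\end{lem}

\begin{proof}
Lifts exist in each chart. Since $\eps\mm=0$, the difference of two local lifts transforms by the body of \eqref{rule}. It is therefore $\eps$ times a section of $S^3(N)$ or of $K^2(2P)$, according to the parity of $\eps$. The Serre duals of these line bundles are $S^{-1}(-P)$ and $K^{-1}(-2P)$. They have negative degree because $g+n>1$. Hence $H^1$ vanishes in both cases, and a global lift exists. The dimensions follow from Riemann-Roch and $\deg S=g-1+n_R/2$.
\end{proof}

\subsection{Flat coordinates}

Superconformal coordinates $w|\xi$ away from the punctures are \emph{flat} for $\Phi$ if $\Phi$ is represented in them by the function $\xi$.

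\begin{lem}\label{flat}
Near a point which is neither a puncture nor a zero of $q_0$, the flat coordinates for $\phi=\beta+\theta q$ are exactly
\begin{equation}\label{flat formula}
w=f+\theta\beta q^{-1/2},\qquad
\xi=\beta q^{-3/4}+\theta\Big(q+\frac{3\beta\beta'}{q}\Big)^{1/4},\qquad
f'=q^{1/2}+\frac{\beta\beta'}{2q^{3/2}},
\end{equation}
for a choice of fourth root of $q_0$ and of a primitive $f$. Any two flat coordinate systems are related by $w\mapsto\zeta^2w+c$, $\xi\mapsto\zeta\xi$, with $\zeta^4=1$ and $c\in A_\ev$.
\end{lem}

\begin{proof}
Write $w|\xi$ in the form \eqref{change}. Then $D\xi=\kappa+\theta\psi'$, and the equation $\phi=(D\xi)^3\xi$ reads
\[
\beta=\kappa^3\psi,\qquad q=\kappa^4-3\kappa^2\psi\psi'.
\]
Since $\beta^2=0$, the first equation gives $\psi\psi'=\kappa^{-6}\beta\beta'$, and the second then gives $\beta q=\beta\kappa^4$. So the system is equivalent to $\kappa^4=q+3\beta\beta'/q$ and $\psi=\beta q^{-3/4}$. Substituting into $f'=\kappa^2-\psi\psi'$ gives \eqref{flat formula}. The last statement is the case $\beta=0$, $q=1$.
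\end{proof}

In particular, flat coordinates continue uniquely along paths which avoid the zeros and punctures.

\subsection{Normal forms at zeros and punctures}

\begin{lem}\label{normal form}
\textup{(a)} Near a zero of $q_0$ of order $k$ there are superconformal coordinates in which
\begin{equation}\label{vertex form}
\beta=\sum_{j=0}^{k-1}\beta_jz^j,\qquad q=z^k+\sum_{j=0}^{k-2}u_jz^j,\qquad \beta_j\in A_\od,\quad u_j\in\mm_\ev .
\end{equation}
They are unique up to $z\mapsto\zeta^2z$, $\theta\mapsto\zeta\theta$, with $\zeta^{2k+4}=1$.

\textup{(b)} Near a puncture there are superconformal coordinates in which $\beta=0$ and
\[
q=-\Big(\frac{L}{2\pi}\Big)^2z^{-2}\quad\text{(NS)},\qquad\qquad q=-\Big(\frac{L}{2\pi}\Big)^2\quad\text{(Ramond)},
\]
where $L\in A_\ev$ has positive body.
\end{lem}

\begin{proof}
See Appendix~\ref{normal form proof}.
\end{proof}

We call these coordinates \emph{normal}. At a puncture, $w=\frac{L}{2\pi i}\log z$ is a flat even coordinate, with monodromy $w\mapsto w+L$. So $L$ is an invariant of $\Phi$. It is the \emph{perimeter} $L_i(\Phi)$ at the puncture $p_i$. On a Ramond divisor, $\Phi$ vanishes at exactly one $A$-point, which we call its \emph{center}. In any chart the center is $\theta=-\beta(0)/q(0)$.

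At a zero it is convenient to replace the $u_j$ by the coefficients of $f'$. Since $u_j$ and $\beta_j$ are nilpotent, \eqref{flat formula} and \eqref{vertex form} give a finite expansion
\begin{equation}\label{a def}
f'=z^{k/2}+\sum_{j\le k-2}a_j\,z^{j-k/2},\qquad a_j\in\mm_\ev .
\end{equation}
For $0\le j\le k-2$, the difference $a_j-u_j/2$ is a polynomial without constant or linear terms in the $\beta_l$ and in the $u_l$ with $l>j$. For $j<0$, the coefficient $a_j$ is a polynomial without constant or linear terms in all the parameters. Thus the tuples
\[
(a_0,\dots,a_{k-2})\in\mm_\ev^{k-1},\qquad(\beta_0,\dots,\beta_{k-1})\in A_\od^{k}
\]
can be prescribed freely, and they determine the normal form. We call them the \emph{vertex parameters}. The substitution $z\mapsto\zeta^2z$, $\theta\mapsto\zeta\theta$ acts on them by
\begin{equation}\label{rotation}
a_j\mapsto\zeta^{2j+4}a_j,\qquad\beta_j\mapsto\zeta^{2j+3}\beta_j .
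\end{equation}

At a simple zero $v$ there is a single parameter $\beta_v$, defined up to sign. In this case the flat coordinates are
\begin{equation}\label{trivalent chart}
w=\tfrac23z^{3/2}+\theta\beta_vz^{-1/2},\qquad\xi=\beta_vz^{-3/4}+\theta z^{1/4}.
\end{equation}

\section{The ribbon graph of a superdifferential}\label{graph}

In this section $n\ge1$ and the body $q_0$ of $\Phi$ is a Strebel differential. Its graph $\Gamma$ has edge set $E$, vertex set $V$, and faces $\Delta_i\ni p_i$; see Appendix~\ref{classical}. A vertex $v$ is a zero of order $k=k_v$ and has valence $k+2$.

\subsection{Edge lengths}

Let $\rho$ be one third of the length of the shortest edge of $\Gamma$. The closed discs $B_v\subset C$ of flat radius $\rho$ about the vertices are embedded and disjoint. In a coordinate with $q_0=z^kdz^2$ we have $B_v=\{|z|\le r_v\}$, where $r_v^{k/2+1}=(k/2+1)\rho$. Define
\[
m_j=j+1-\frac k2,\qquad
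G_j(z)=\begin{cases}z^{m_j}/m_j& m_j\neq0,\\ \log(z/r_v)& m_j=0.\end{cases}
\]

Let $h$ be a half-edge at $v$. Choose normal coordinates in which $h$ lies along the positive real axis. Using principal branches near that axis, set
\begin{equation}\label{wh}
w_h=\frac{z^{k/2+1}}{k/2+1}+\sum_{j\le k-2}a_jG_j(z)+\theta\beta q^{-1/2}.
\end{equation}
By \eqref{a def} this is a flat even coordinate. There are two such normal charts. They differ by the signs of $\theta$ and $\beta$, so they give the same $w_h$.

\begin{defn}
Let $e$ be an edge with half-edges $h$ and $h^*$. Continue $w_h$ and $w_{h^*}$ along $e$. They increase in opposite directions, so by Lemma~\ref{flat} their sum is constant. The \emph{length} of $e$ is
\[
\ell_e=w_h+w_{h^*}\in A_\ev .
\]
\end{defn}

The body of $\ell_e$ is the length of $e$ in $\Gamma$. For a half-edge $h$ we also define, in the normal coordinates used in \eqref{wh},
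\[
t_h=\frac{2\pi i}{k+2}\,a_{k/2-1}\quad\text{if $k$ is even},\qquad t_h=0\quad\text{if $k$ is odd}.
\]
We direct each half-edge away from its vertex. The half-edges which have $\Delta_i$ on their left are cyclically ordered along the boundary of $\Delta_i$.

\begin{lem}\label{perimeter}
If $h$ lies on the edge $e(h)$, and $h_1$ follows $h$ along the boundary of a face, then continuation through that face gives
\begin{equation}\label{step}
w_h=w_{h_1}+\ell_{e(h)}-t_{h_1}.
\end{equation}
Consequently, summing over the half-edges with $\Delta_i$ on their left,
\begin{equation}\label{perimeter formula}
L_i(\Phi)=\sum_h\big(\ell_{e(h)}-t_h\big).
\end{equation}
\end{lem}

\begin{proof}
The half-edge $h^*$ is the counterclockwise neighbor of $h_1$ at their common vertex. If $z$ is the normal coordinate for $h_1$, then $e^{-2\pi i/(k+2)}z$ is the one for $h^*$. In the sector between the two half-edges, $w_{h_1}+w_{h^*}$ is constant by Lemma~\ref{flat}. To find the constant, set $\theta=0$ and compare the two expansions \eqref{wh}. The nonzero powers of $z$ and the multiples of $\log(z/r_v)$ must cancel. What remains is $a_{k/2-1}\cdot2\pi i/(k+2)$ if $k$ is even, and $0$ otherwise. Hence $w_{h_1}+w_{h^*}=t_{h_1}$. Together with $w_h=\ell_{e(h)}-w_{h^*}$, this is \eqref{step}. Going once around the face computes the monodromy of $w_h$ about $p_i$, which gives \eqref{perimeter formula}.
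\end{proof}

\subsection{Reconstruction from the graph}

Fix $(X_0,q_0)$. A \emph{deformation} over $A$ is a pair $(X,\Phi)$ over $A$ together with an identification of its body with $(X_0,q_0)$. Isomorphisms of deformations are required to induce the identity on the body. Fix a normal chart of $(X_0,q_0)$ at each vertex. It lifts to a unique normal chart of any deformation, so the vertex parameters of a deformation are well defined.

\begin{prop}\label{reconstruction}
Deformations of $(X_0,q_0)$ have no nontrivial automorphisms. The edge lengths and vertex parameters give a bijection from the set of their isomorphism classes onto
\[
\prod_{e\in E}\big(\ell_e^0+\mm_\ev\big)\times\prod_{v\in V}\big(\mm_\ev^{k_v-1}\times A_\od^{k_v}\big),
\]
where $\ell^0_e$ is the length of $e$ in $\Gamma$.
\end{prop}

\begin{proof}
See Appendix~\ref{reconstruction proof}.
\end{proof}

\section{Strebel's theorem via the residue pairing}\label{main section}

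Proposition~\ref{reconstruction} gives complex coordinates on the space of pairs $(X,\Phi)$. As in \cite{SZ23}, there are about twice as many as are needed to describe $X$. We now impose reality conditions, and show that they select exactly one $\Phi$ on each decorated $X$.

\subsection{Definition of Strebel superdifferentials}

For a zero $v$ of order $k$ and radius $r=r_v$, define
\begin{align*}
U_v^\od&=\big\{(x_0,\dots,x_{k-1})\in\CC^{k}: r^{k-1-j}x_{k-1-j}=r^j\,\overline{x_j}\ \text{ for all } j\big\},\\
U_v^\ev&=\big\{(x_0,\dots,x_{k-2})\in\CC^{k-1}: r^{k-2-j}x_{k-2-j}=-r^j\,\overline{x_j}\ \text{ for all } j\big\}.
\end{align*}
These are the fixed sets of antilinear involutions, so they have real dimensions $k$ and $k-1$. They are preserved by the corresponding actions in \eqref{rotation}, because the exponents of $\zeta$ on two paired entries add up to $2k+4$.

\begin{defn}\label{strebel def}
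A quadratic superdifferential is a \emph{Strebel superdifferential} if
\begin{enumerate}
\item[(S1)] its body is a Strebel differential;
\item[(S2)] all edge lengths $\ell_e$ are real;
\item[(S3)] at every vertex, $(\beta_0,\dots,\beta_{k-1})\in\Lambda\otimes_\RR U_v^\od$ and $(a_0,\dots,a_{k-2})\in\Lambda\otimes_\RR U_v^\ev$.
\end{enumerate}
\end{defn}

By (S3), $a_{k/2-1}$ is imaginary when $k$ is even, so every $t_h$ is real. By Lemma~\ref{perimeter} the perimeters are real, and $\Im w_h$ is a single-valued function on each punctured face, independent of $h$. So the faces are flat half-infinite supercylinders with closed horizontal trajectories. They are glued along the edges by the maps $w\mapsto\ell_e-w$, $\xi\mapsto\pm i\xi$.

At a trivalent vertex, (S3) only says that $\beta_v$ is real, and the radius plays no role. At higher valence the definition involves the length scale $\rho$. The next remark shows that a scale is needed.

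\begin{rem}
At a four-valent vertex, suppose we replaced $U_v^\od$ by a real plane $U\subset\CC^2$ invariant under both \eqref{rotation} and the rescalings $\Phi\mapsto\lambda^8\Phi$, $\lambda>0$. Rescaling multiplies $(\beta_0,\beta_1)$ by $(\lambda^5,\lambda^3)$, so $U$ would be the sum of its intersections with the two complex axes. By \eqref{rotation} it would then be one of these axes.

On the square torus with one puncture, $q_0=-\wp(x)dx^2$ is a Strebel differential by symmetry, and it has one four-valent vertex. The $3/2$-differential $b=dx^{3/2}$ has $b_1=0$ at this vertex. For another spin structure, $b=\sqrt{\wp(x)}\,dx^{3/2}$ has $b_0=0$. So for either axis, uniqueness would fail: for one of the two spin structures, both $\theta q_0$ and $\theta q_0+\eps b$ would satisfy the condition over $\Lambda=\RR[\eps]$ with $\eps$ odd.
\end{rem}

\subsection{Variation of the parameters}

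For $b\in H^0(C,S^3(N))$ and $s\in H^0(C,K^2(2P))$, let $b_j$ and $s_j$ denote their Taylor coefficients in a normal chart of $(X_0,q_0)$ at a zero. Put
\[
\alpha=\frac{s}{2\sqrt{q_0}},\qquad F_h=\frac12\sum_{j\ge0}s_jG_j(z),
\]
where $F_h$ is computed in the chart used for $w_h$. Then $F_h$ is a primitive of $\alpha$, for the branch of $\sqrt{q_0}$ which is positive along $h$. Define the complex numbers
\[
\dot\ell_e=F_h+F_{h^*},\qquad \dot L_i=\oint_{p_i}\alpha ,
\]
using on $\Delta_i$ the branch of $\sqrt{q_0}$ with positive period.

\begin{lem}\label{variation}
Let $\eps$ be small.

\textup{(a)} If $\eps$ is odd, replacing $\Phi$ by $\Phi+\eps b$ adds $\eps b_j$ to each $\beta_j$, and adds $-\eps b(0)/q_0(0)$ to each center.

\textup{(b)} If $\eps$ is even, replacing $\Phi$ by $\Phi+\eps\theta s$ adds $\eps s_j/2$ to $a_j$ for $0\le j\le k-2$, adds $\eps F_h$ to $w_h$, adds $\eps\dot\ell_e$ to $\ell_e$, and adds $\eps\dot L_i$ to $L_i(\Phi)$.
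\end{lem}

\begin{proof}
Let $z|\theta$ be normal coordinates for $\Phi$ at a zero. We use the infinitesimal coordinate changes \eqref{infinitesimal}.

In case (a), taking $\gamma=\sum_{j\ge k}b_jz^{j-k}$ removes the terms of $\eps b$ of degree at least $k$ and leaves the others. The statement on centers follows from the formula $-\beta(0)/q(0)$.

In case (b), the new normal coordinate is $z+\eps\nu$, where
\[
kz^{k-1}\nu+2z^k\nu'=\sum_{j\ge k-1}s_jz^j,\qquad\text{that is,}\qquad z^{k/2}\nu=\frac12\sum_{j\ge k-1}s_jG_j .
\]
The new coefficients in \eqref{vertex form} are $u_j+\eps s_j$ and $\beta_j$. Since $\eps\mm=0$, the coefficient $a_j$ changes by $\eps s_j/2$ for $j\ge0$ and is unchanged for $j<0$. So \eqref{wh} changes by
\[
\eps\Big(z^{k/2}\nu+\frac12\sum_{j=0}^{k-2}s_jG_j\Big)=\eps F_h .
\]
By \eqref{flat formula}, in any chart $f'$ changes by $\eps s/(2\sqrt{q_0})$, so this relation persists under continuation. The formulas for the lengths and perimeters follow.
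\end{proof}

\subsection{Nondegeneracy in the odd directions}

The next proposition does not use that $q_0$ is a Strebel differential. It holds for any positive radii $r_v$, and also for $n=0$.

\begin{prop}\label{odd prop}
The real-linear map
\[
H^0(C,S^3(N))\longrightarrow\bigoplus_{v}\CC^{k_v}/U_v^\od\ \oplus\ \bigoplus_{p\in R}\CC/i\RR,
\]
which takes $b$ to its Taylor coefficients $(b_0,\dots,b_{k_v-1})$ at the zeros of $q_0$ and its values at the Ramond points, is an isomorphism.
\end{prop}

\begin{proof}
The target has dimension $\sum k_v+n_R=4g-4+2n+n_R$. By Lemma~\ref{lifting} it is enough to prove injectivity.

Let $b$ be in the kernel. The quotient $b^2/q_0$ is a meromorphic section of $S^2=K(R)$, hence a meromorphic one-form on $C$. It is holomorphic at the NS points, since there $b$ has at most a simple pole and $q_0$ has a double pole. At a zero of order $k$ it equals $b(z)^2z^{-k}dz$, so
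\[
\Res_v\frac{b^2}{q_0}=\sum_{j=0}^{k-1}b_jb_{k-1-j}=\sum_{j=0}^{k-1}r_v^{2j+1-k}\,|b_j|^2\ \ge0 .
\]
At a Ramond point it equals $(b^2/q_0)\,dz/z$. The residue there is $b(0)^2/q_0(0)$, which is nonnegative because $b(0)$ is imaginary and $q_0(0)<0$.

The residues add up to zero, so each of them vanishes. Thus $b$ vanishes to order at least $k_v$ at each zero $v$, and vanishes at each Ramond point. Then $b/q_0$ is a holomorphic section of $S^{-1}(-P)$. This bundle has negative degree, so $b=0$.
\end{proof}

\subsection{Nondegeneracy in the even directions}

\begin{prop}\label{even prop}
Let $q_0$ be a Strebel differential. The real-linear map
\[
H^0(C,K^2(2P))\longrightarrow\RR^E\oplus\RR^n\oplus\bigoplus_v\CC^{k_v-1}/U_v^\ev,\qquad
s\longmapsto\Big(\Im\dot\ell_e,\ \Re\dot L_i,\ \tfrac12(s_0,\dots,s_{k_v-2})\Big),
\]
is an isomorphism.
\end{prop}

\begin{proof}
Since $2|E|=\sum(k_v+2)$, the target has dimension
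\[
|E|+n+\sum(k_v-1)=\tfrac32\sum k_v+n=6g-6+4n .
\]
Again it is enough to prove injectivity. Let $s$ be in the kernel.

Applying Lemma~\ref{variation}(b) to \eqref{step}, we find that consecutive half-edges along a face satisfy
\begin{equation}\label{linear step}
F_h=F_{h_1}+\dot\ell_{e(h)}-\dot t_{h_1},
\end{equation}
where $\dot t_{h_1}$ is $\pi i\,s_{k/2-1}/(k+2)$ for even $k$ and $0$ for odd $k$. By assumption the constants in \eqref{linear step} are real. Their sum around a face is $\dot L_i$, so $\dot L_i$ is real and therefore zero. The form $\alpha$ has at most a simple pole at $p_i$, so it is holomorphic on the whole disc $\Delta_i$.

Each $F_h$ with $\Delta_i$ on the left of $h$ thus extends to a primitive of $\alpha$ on $\Delta_i$. By \eqref{linear step}, the harmonic function $H=\Im F_h$ on $\Delta_i$ does not depend on $h$. On the two sides of an edge, $H$ is given by $\Im F_h$ and by $\Im F_{h^*}=-\Im F_h$. So $H$ is a harmonic function on $C\setminus V$, locally defined up to sign. In particular the forms $H*dH$ and $dH\wedge*dH$ are well defined. By Stokes' theorem,
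\begin{equation}\label{green}
\int_{C\setminus\bigcup B_v}dH\wedge*dH=-\sum_v\oint_{\partial B_v}H*dH .
\end{equation}

On $B_v\setminus\{v\}$ write $\pm H=H^-+H^+$, where
\[
H^-=\frac12\Im\sum_{j=0}^{k-2}s_jG_j,\qquad H^+=\frac12\Im\sum_{j\ge k-1}s_jG_j .
\]
We claim that $H^-$ vanishes on $\partial B_v$. Put $z=re^{it}$ with $r=r_v$. We have $m_{k-2-j}=-m_j$. If $m=m_j\ne0$, the condition $(s_0,\dots,s_{k-2})\in U_v^\ev$ gives
\[
s_jG_j+s_{k-2-j}G_{k-2-j}=\frac{r^m}{m}\big(s_je^{imt}+\overline{s_j}e^{-imt}\big)\in\RR .
\]
If $m_j=0$, then $s_j$ is imaginary and $s_jG_j=its_j$ is real. This proves the claim.

As functions of $t$, the radial derivative of $H^-$ involves only frequencies $|m|\le k/2-1$, while $H^+$ involves only frequencies $|m|\ge k/2$. All these frequencies lie in $k/2+\ZZ$, so the two functions are orthogonal on $[0,2\pi]$. Therefore
\[
\oint_{\partial B_v}H*dH=\oint_{\partial B_v}H^+*dH^+=\frac\pi4\sum_{j\ge k-1}\frac{|s_j|^2r^{2m_j}}{m_j}\ \ge0 .
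\]
The left side of \eqref{green} is also nonnegative, so it is zero. Hence $dH=0$, and so $\alpha=0$ and $s=0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{main}
Let $\Lambda$ be a test algebra, and let $X$ be a decorated super Riemann surface over $\Lambda\otimes\CC$ with $n\ge1$ and $2g-2+n>0$. There is a unique Strebel superdifferential on $X$ whose perimeters are the given $L_i$ and whose centers lie on the given Ramond lines.
\end{thm}

\begin{proof}
We use induction on $\Lambda$. For $\Lambda=\RR$ there are no odd or nilpotent quantities, and the statement is Theorem~\ref{strebel}. This fixes $q_0$, $\Gamma$, and the radii $r_v$.

Let $\eps\in\Lambda$ be small. Lengths, vertex parameters, perimeters, and centers are compatible with reduction modulo $\eps$. So any solution over $\Lambda$ lifts the unique solution over $\Lambda/(\eps)$. By Lemma~\ref{lifting} that solution has some lift $\Phi$. We must show that exactly one lift is a solution.

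Suppose $\eps$ is odd. Then $\Lambda$ and $\Lambda/(\eps)$ have the same even part, so every lift satisfies the conditions on the even quantities $\ell_e$, $a_j$, and $L_i(\Phi)$. The conditions on the $\beta_j$ and on the centers hold modulo $\eps$. Their failure is therefore measured by $\eps$ times a vector in the target of the map in Proposition~\ref{odd prop}. By Lemma~\ref{variation}(a), passing to $\Phi+\eps b$ adds the image of $b$ to this vector, up to the nonzero real factor $-1/q_0(0)$ in each Ramond component. By Proposition~\ref{odd prop}, exactly one $b$ makes the vector zero.

Suppose $\eps$ is even. Then every lift satisfies the conditions on the odd quantities. The remaining conditions are equivalent to
\[
\Im\ell_e=0,\qquad\Re L_i(\Phi)=L_i,\qquad(a_0,\dots,a_{k_v-2})\in\Lambda\otimes U_v^\ev,
\]
since by \eqref{perimeter formula} the first and third of these imply that $L_i(\Phi)$ is real. They hold modulo $\eps$, so their failure is $\eps$ times a vector in the target of the map in Proposition~\ref{even prop}. By Lemma~\ref{variation}(b), passing to $\Phi+\eps\theta s$ adds the image of $s$ to this vector. By Proposition~\ref{even prop}, exactly one $s$ makes it zero.
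\end{proof}

\subsection{Ribbon graph coordinates on supermoduli space}

\begin{defn}
A \emph{super ribbon graph} over $\Lambda$ consists of
\begin{itemize}
\item a connected metric ribbon graph with labeled faces and all valences at least $3$, with a spin structure on the associated punctured surface;
\item for each edge $e$, an element $\ell_e\in\Lambda_\ev$ whose body is the length of $e$;
\item for each vertex, parameters $(a_j)\in\mm_\ev^{k-1}$ and $(\beta_j)\in A_\od^k$ satisfying (S3), which are given in each normal chart of the body and transform by \eqref{rotation}.
\end{itemize}
An isomorphism is an isomorphism of metric ribbon graphs, together with a lift to the spin structures, which preserves these data.
\end{defn}

\begin{thm}\label{classification}
For every test algebra $\Lambda$, taking the graph of the Strebel superdifferential is an equivalence between the groupoid of decorated super Riemann surfaces over $\Lambda\otimes\CC$ of genus $g$ with $n\ge1$ punctures, and the groupoid of super ribbon graphs over $\Lambda$ of genus $g$ with $n$ faces. The equivalence is compatible with homomorphisms of test algebras.
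\end{thm}

\begin{proof}
A Strebel superdifferential determines a decoration, consisting of its perimeters and the Ramond lines through its centers. By Theorem~\ref{main}, decorated surfaces are therefore the same as pairs $(X,\Phi)$ with $\Phi$ a Strebel superdifferential. By Theorem~\ref{classical cells}, the bodies $(X_0,q_0)$ of such pairs are equivalent to metric ribbon graphs with spin structure.

By Proposition~\ref{reconstruction}, every choice of lengths and vertex parameters is realized by some pair. Moreover, an isomorphism of bodies lifts to an isomorphism of pairs exactly when it preserves these parameters, and the lift is then unique. Conditions (S2) and (S3) are the reality conditions in the definition of a super ribbon graph. All the constructions commute with change of $\Lambda$.
\end{proof}

The moduli stack $\mathfrak{M}_{g,n_{NS},n_R}$ is a smooth Deligne-Mumford superstack of dimension $3g-3+n\,|\,2g-2+n_{NS}+n_R/2$ \cite{FKP20}; see also \cite{BH19}. Its underlying real superorbifold has as $\Lambda$-points the punctured super Riemann surfaces over $\Lambda\otimes\CC$. Decorations form a bundle over it with fiber $\RR_{>0}^n\times\RR^{0|n_R}$. We denote the total space by $\widehat{\mathfrak{M}}$. It is a real-analytic superorbifold of dimension $6g-6+3n\,|\,4g-4+2n$.

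\begin{cor}\label{cells}
Let $\Gamma$ be a trivalent ribbon graph with a spin structure of the given puncture types, and let $\Aut\Gamma$ be its group of automorphisms as a graph with spin structure. The coordinates $(\ell_e\,|\,\beta_v)$ define an open embedding of real-analytic superorbifolds
\[
\big[\RR_{>0}^{E\,|\,V}/\Aut\Gamma\big]\hookrightarrow\widehat{\mathfrak{M}} .
\]
As $\Gamma$ varies, the images are disjoint and their union is dense.
\end{cor}

\begin{proof}
For a trivalent graph, the surface in Appendix~\ref{reconstruction proof} is glued by the maps \eqref{trivalent chart}, the maps $w\mapsto\ell_e-w$, and the maps $z=\exp(2\pi iw/L_i)$ to the faces, with $L_i=\sum_h\ell_{e(h)}$. These, and the accompanying maps of odd coordinates, depend holomorphically on $(\ell_e\,|\,\beta_v)$. So near each point of $\RR_{>0}^E$ they define, after shrinking the charts, a holomorphic family over an open subset of $\CC^{E|V}$. Its classifying map, perimeters, and centers restrict on the real locus to a real-analytic map $\RR_{>0}^{E|V}\to\widehat{\mathfrak{M}}$.

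By Theorem~\ref{main} and Proposition~\ref{reconstruction}, this map is bijective on the $\Lambda$-points with a given body, for every $\Lambda$. Taking $\Lambda=\RR[\eps]/(\eps^2)$ with $\eps$ even or odd shows that it is an isomorphism on tangent spaces. It is therefore a local isomorphism, by the inverse function theorem. On underlying orbifolds it is the spin cover of the inclusion of a top-dimensional cell in Theorem~\ref{classical cells}. This gives the remaining statements.
\end{proof}

We make no claim that these coordinates extend differentiably across the walls between cells. Points on the walls, and all their infinitesimal deformations, are covered by Theorem~\ref{classification}.

\subsection{Closed surfaces}

The same method applies without punctures. Let $n=0$ and $g\ge2$, and let $q_0$ have simple zeros. Let $\widehat C\to C$ be the double cover on which $\sqrt{q_0}$ is single-valued. By \eqref{trivalent chart}, a flat coordinate $w$ is single-valued on a punctured neighborhood of each ramification point of $\widehat C$. So the monodromy of $w$ is an anti-invariant class
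\[
\pi_\Phi\in H^1(\widehat C;A_\ev)^- .
\]
Its body is the class of $\sqrt{q_0}$. The imaginary part of that class describes the horizontal measured foliation of $q_0$, and Hubbard and Masur \cite{HM79} proved that a measured foliation determines a unique holomorphic quadratic differential on $C$. In the super case the foliation acquires a real odd weight at each singular point. Fix a normal chart of the body at each zero, so that the signs of the $\beta_v$ are determined.

\begin{thm}\label{HM}
Let $X$ be a closed super Riemann surface over $A$, and let $q_0$ be a holomorphic quadratic differential on $C$ with simple zeros. Let $\mu\in H^1(\widehat C;\Lambda_\ev)^-$ have body $\Im[\sqrt{q_0}]$, and let $\mu_v\in\Lambda_\od$ for each zero $v$. There is a unique quadratic superdifferential on $X$ with body $q_0$ such that $\Im\pi_\Phi=\mu$ and $\Im\beta_v=\mu_v$ for all $v$.
\end{thm}

\begin{proof}
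We use induction on $\Lambda$, as in Theorem~\ref{main}. For odd $\eps$, the step follows from Lemma~\ref{variation}(a) and Proposition~\ref{odd prop}, where now $U_v^\od=\RR$. For even $\eps$, \eqref{flat formula} shows that passing to $\Phi+\eps\theta s$ adds $\eps[\alpha]$ to $\pi_\Phi$. The map $s\mapsto\alpha=s/(2\sqrt{q_0})$ is an isomorphism from $H^0(C,K^2)$ onto the anti-invariant holomorphic one-forms on $\widehat C$. By Hodge theory, $\alpha\mapsto\Im[\alpha]$ is an isomorphism from these onto $H^1(\widehat C;\RR)^-$. So exactly one $s$ gives $\Im\pi_\Phi=\mu$.
\end{proof}

\appendix

\section{The classical theory of Strebel differentials}\label{classical}

This appendix collects the known results that we use.

A meromorphic quadratic differential $q_0$ has the form $z^kdz^2$ in a suitable coordinate near a zero of order $k$. This coordinate is unique up to multiplication by a $(k+2)$-th root of unity. Near a double pole, $q_0$ has the form $c\,(dz/z)^2$ in a suitable coordinate \cite[\S6]{Str84}. A \emph{horizontal trajectory} is a curve along which $q_0$ is real and positive.

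Let $C$ be a compact Riemann surface of genus $g$ with distinct points $p_1,\dots,p_n$, where $n\ge1$ and $2g-2+n>0$. We call $q_0\in H^0(C,K^2(2P))$ a \emph{Strebel differential} with perimeters $L_i>0$ if there are disjoint open discs $\Delta_i\ni p_i$ with dense union, and biholomorphisms $z\colon\Delta_i\to\{|z|<1\}$ with $z(p_i)=0$, such that
\[
q_0|_{\Delta_i}=-\Big(\frac{L_i}{2\pi}\Big)^2\frac{dz^2}{z^2}.
\]

\begin{thm}[{Strebel \cite[\S23]{Str84}}]\label{strebel}
For all $L_1,\dots,L_n>0$ there is a unique Strebel differential on $(C,p_1,\dots,p_n)$ with these perimeters.
\end{thm}

The complement $\Gamma$ of the discs is a connected metric ribbon graph. Its edges are horizontal trajectories and its vertices are the zeros of $q_0$. A zero of order $k$ has valence $k+2$.

\begin{thm}[\cite{Har86,Kon92}; see also \cite{MP98}]\label{classical cells}
Taking the graph is an equivalence between marked Riemann surfaces with perimeters and connected metric ribbon graphs with labeled faces and all valences at least $3$. It decomposes $\mathcal{M}_{g,n}\times\RR_{>0}^n$ into orbifold cells $\RR_{>0}^{E(\Gamma)}/\Aut\Gamma$. The trivalent cells are open and their union is dense.
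\end{thm}

The surface $C\setminus P$ is obtained by gluing flat strips $e\times\RR$, one for each edge, along their vertical boundaries \cite{MP98}. The disc of flat radius $\rho$ about a vertex is a union of half-discs in these strips. Hence these discs are embedded and disjoint whenever $2\rho$ is less than the length of every edge.

\section{Proof of Lemma \ref{normal form} (normal forms)}\label{normal form proof}

Let $\eps$ be small. By \eqref{change}, two superconformal charts which agree modulo $\eps$ are related as follows. If $\eps$ is even, then $\tilde y=y+\eps\nu$ and $\tilde\theta=\theta(1+\eps\nu'/2)$. If $\eps$ is odd, then $\tilde y=y+\theta\eps\gamma$ and $\tilde\theta=\theta+\eps\gamma$. Here $\nu$ and $\gamma$ are arbitrary elements of the ring $\mathcal{O}=\CC\{z\}$ of convergent power series, except that they lie in $z\mathcal{O}$ at an NS puncture. Since $\eps\beta=0$ and $\eps q=\eps q_0$, the rule \eqref{rule} becomes
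\begin{equation}\label{infinitesimal}
\begin{aligned}
q&=\tilde q+\eps(\nu q_0'+2\nu'q_0),&\beta&=\tilde\beta&&\quad(\eps\text{ even}),\\
q&=\tilde q,&\beta&=\tilde\beta+\eps\gamma q_0&&\quad(\eps\text{ odd}).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{normal form}]
(a) For $\Lambda=\RR$ the statement is the classical one, with an additional choice of sign for $\theta$. So it is enough to show that each normal chart of the body lifts to exactly one normal chart over $A$.

We use induction on $\Lambda$. Lift the normal chart modulo $\eps$ to any superconformal chart over $A$. In this chart, the terms of $q-z^k$ of degree at least $k-1$ and the terms of $\beta$ of degree at least $k$ are multiples of $\eps$. For $q_0=z^k$, the map $\nu\mapsto\nu q_0'+2\nu'q_0$ sends $z^j$ to $(k+2j)z^{k-1+j}$. So it is a bijection $\mathcal{O}\to z^{k-1}\mathcal{O}$. The map $\gamma\mapsto\gamma q_0$ is a bijection $\mathcal{O}\to z^k\mathcal{O}$. By \eqref{infinitesimal}, exactly one lift of the chart removes the unwanted terms.

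(b) We argue in the same way, starting from the classical form. At an NS puncture, $q_0=cz^{-2}$ with $c\neq0$. The first map sends $z^j$ to $2c(j-1)z^{j-3}$. So both maps take $z\mathcal{O}$ onto $z^{-1}\mathcal{O}$, and we can remove all of $\beta$ and every term of $q$ except the double pole. At a Ramond puncture, $q_0=c$ and the prime is $z\,d/dz$. The first map takes $\mathcal{O}$ onto $z\mathcal{O}$ and the second takes $\mathcal{O}$ onto $\mathcal{O}$. So we can remove all of $\beta$ and every term of $q$ except the constant. In both cases the remaining coefficient has negative body, so it equals $-(L/2\pi)^2$ for a unique $L\in A_\ev$ with positive body.
\end{proof}

\section{Proof of Proposition \ref{reconstruction} (reconstruction from the graph)}\label{reconstruction proof}

All deformations of $(X_0,q_0)$ have the same underlying space $C$, so we may restrict them to open subsets of $C$ and glue them as sheaves. For two deformations, let $\mathcal{I}$ be the sheaf of local isomorphisms between them. It has the following local description.
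\begin{enumerate}
\item[(i)] Away from the vertices and punctures, $\mathcal{I}$ is a torsor under the constant sheaf $\mm_\ev$. Indeed, take flat charts of the two deformations with the same body. By Lemma~\ref{flat}, the isomorphisms are the maps $w|\xi\mapsto w+c\,|\,\xi$ with $c\in\mm_\ev$.
\item[(ii)] If the two perimeters at a puncture are equal, this torsor extends across the puncture. Indeed, by Lemma~\ref{normal form}(b) the two deformations are isomorphic near it. In normal coordinates, translation by $c$ multiplies $z$ by $e^{2\pi ic/L}$, and multiplies $\theta$ by $e^{\pi ic/L}$ in the NS case and by $1$ in the Ramond case. These maps extend to $z=0$.
\item[(iii)] At a vertex, the stalk of $\mathcal{I}$ has one element if the vertex parameters agree, and is empty otherwise. This follows from Lemma~\ref{normal form}(a).
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{reconstruction}]
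By (iii), an automorphism is the identity near a vertex. By (i) and (ii) it is then the identity on all of the connected surface $C$.

Suppose two deformations have the same lengths and vertex parameters. Their perimeters agree by \eqref{perimeter formula}. The germ of $\mathcal{I}$ at a vertex identifies the functions $w_h$ of the two deformations. Continued along an edge $e$, it identifies $w_h$ and therefore also $w_{h^*}=\ell_e-w_h$. So it agrees with the germ at the other end of $e$. This gives a section of $\mathcal{I}$ on a neighborhood of $\Gamma$, which we may take to meet each face in an annulus. On each face, $\mathcal{I}$ is a locally constant sheaf on a disc, hence constant. So the section extends over the faces, and the deformations are isomorphic.

It remains to realize given parameters. Choose a neighborhood $W$ of $\Gamma$ which is the union of disjoint discs about the vertices and disjoint thin rectangles along the edges. Arrange that the overlaps consist of one contractible set for each half-edge, and that $W$ meets each face in an annulus.

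Over each disc, take the model \eqref{vertex form} with the given vertex parameters. Over the rectangle of an edge $e=\{h,h^*\}$, take the flat model $\phi=\xi$ with coordinates $w|\xi$. Glue it to the discs by $w=w_h$ at one end and $w=\ell_e-w_{h^*}$ at the other. In each case the odd flat coordinate is given by \eqref{flat formula}, with the fourth root chosen so that the body of the gluing map is that of $X_0$. There are no triple overlaps, so we obtain a deformation over $W$.

Define $L_i$ by the right side of \eqref{perimeter formula}. The computation in Lemma~\ref{perimeter} shows that the flat coordinate on the annulus $W\cap\Delta_i$ has monodromy $w\mapsto w+L_i$. Over $\Delta_i$ take the model of Lemma~\ref{normal form}(b) with perimeter $L_i$. On the annulus, the isomorphisms between these two deformations form a torsor as in (i). Its monodromy is the difference of the monodromies of their flat coordinates, which is zero. So the torsor has a section, along which we glue. The result is a deformation of $(X_0,q_0)$ with the given lengths and vertex parameters.
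\end{proof}

\end{document}
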